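\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs,cite}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BR}{\mathrm{BR}}
\title{Fully dressed top quark decay in a laser field: exact widths and bounds on charged Higgs production in the type-I two Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate the tree-level widths of $t\to bH^+$ and $t\to bW^+$ in a periodic plane wave of arbitrary shape and polarization, within the type-I two Higgs doublet model. Every charged particle is dressed, the bottom mass is kept, and the sum over exchanged photons is performed exactly. From these widths we derive an explicit bound on the laser-induced change that holds to all orders in the field and is independent of frequency and waveform. At $3.8\times10^{14}$ V/cm, with $\tan\beta=3$ and a charged Higgs mass of $80$--$150$ GeV, $\BR(t\to bH^+)$ stays within $0.4\%$ of its vacuum value, which lies between $0.0075$ and $0.073$. This corrects the value $0.97$ recently obtained with an undressed Higgs boson and a truncated photon sum. We also derive upper limits valid at every field strength. For $\tan\beta=3$, the branching ratio is below $0.21$ in any such wave if $M_{H^+}=M_W$, and below $0.30$ in a constant crossed field for any $M_{H^+}\geq M_W$. In the crossed field it tends to zero as the strength grows.
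\end{abstract}

\section{Introduction}

The discovery of the 125 GeV Higgs boson \cite{LHC} left open whether the scalar sector contains more than one doublet. The two Higgs doublet model (2HDM) predicts a charged scalar $H^\pm$, which in the type-I model may be lighter than the top quark \cite{Branco}. The decay $t\to bH^+$ then competes with $t\to bW^+$, and any means of shifting the balance between them would matter for searches.

Intense lasers have been proposed for this purpose. Following a study of charged Higgs decays in a laser field \cite{Mouslih}, Jakha \emph{et al.} \cite{Jakha} considered $t\to bH^+$ in a circularly polarized wave. They reported a branching ratio of about $0.97$ at the field strength $\xi_0=3.8\times10^{14}$ V/cm and photon energy $\omega=0.117$ eV. Their calculation dresses the quarks but not the $H^+$, and keeps photon numbers up to $|s|=2000$.

An older line of work points the other way. Nikishov and Ritus \cite{Ritus} found that total decay rates in slowly varying fields are governed by the quantum parameter $\chi$, essentially the rest-frame field in units of the squared mass. Claims of large laser effects were answered on this basis for nuclear $\beta$ decay (see \cite{Akhmedov}) and for muon decay \cite{NF,Dicus}. Those treatments use quasiclassical arguments, nonrelativistic limits or expansions in the field. The question has since been reopened for pulses, with a predicted factor of up to two in the muon lifetime at small $\chi$ \cite{King}. The closest exact result for our process is Kurilin's rate for $\ell\to W\nu$ in a constant crossed field, where one final particle is neutral \cite{Kurilin}.

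In this work we remove both approximations of Ref.~\cite{Jakha} and obtain three results:
\begin{enumerate}
\item exact widths for both channels in any smooth periodic plane wave, Eqs.~(\ref{width2})--(\ref{resummed});
\item a bound on their laser-induced change, with explicit constants and no dependence on frequency or waveform, Eq.~(\ref{bound});
\item upper limits on the branching ratio that hold at every field strength, Eq.~(\ref{ceiling}).
\end{enumerate}
The expectation of a small effect at small $\chi$ is due to the authors cited above. To our knowledge, the uniform nonasymptotic bound and the upper limits are new. Our tools are light-front helicity amplitudes \cite{LB} and Dinu's exact integration over transverse momenta \cite{Dinu}.

Section~\ref{sec2} contains the derivations, Sec.~\ref{sec3} evaluates the bounds and compares them with Ref.~\cite{Jakha}, and Sec.~\ref{sec4} concludes. We set $\hbar=c=1$ and take $e>0$.

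\section{Analytical framework for the dressed decays}\label{sec2}

Let $X$ denote $H^+$ or $W^+$, with mass $M$, and write $m=m_t$ and $\Sigma=m^2+m_b^2$. After removal of the common factor $\mathrm{g}V_{tb}/(\sqrt2M_W)$, the vertices are \cite{Branco}\footnote{The scalar vertex printed in Ref.~\cite{Jakha} has $P_L\leftrightarrow P_R$ and the opposite sign of $m_b$. That choice interchanges $c^H_\pm$ and reverses the sign of $4m^2m_b^2$ in $T_H$ below. It changes the vacuum widths considered here by less than $2\%$, and Eq.~(\ref{bound}) holds for it as well.}
\begin{equation}
t\text{-}b\text{-}H^+:\quad \cot\beta\,(mP_R-m_bP_L),\qquad\qquad
t\text{-}b\text{-}W^+:\quad M_W\gamma^\mu P_L ,
\end{equation}
with $P_{R,L}=(1\pm\gamma^5)/2$. As in Ref.~\cite{Jakha}, the top quark is unpolarized and $\BR=\Gamma_H/(\Gamma_H+\Gamma_W)$.

\subsection{Decays $t\to bH^+$ and $t\to bW^+$ without a laser field}

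We use variables that carry over to the laser field. Let $n=(1,0,0,1)$, let $\pi_t,\pi_b,\pi_X$ be on-shell momenta, and put $P=n\cdot\pi_t$. Transverse vectors are written as complex numbers, $r=r^1-\ii r^2$. We first impose conservation of only $n\cdot\pi$ and the transverse momentum, and define
\begin{equation}
x=\frac{n\cdot\pi_X}{P},\qquad u=1-x,\qquad r=\pi_{X\perp}-x\pi_{t\perp}.
\end{equation}
The mass-shell conditions give
\begin{equation}\label{mismatch}
\pi_X+\pi_b-\pi_t=\frac{|r|^2+D}{2Pxu}\,n,\qquad D=uM^2+xm_b^2-xum^2 .
\end{equation}
The light-front spinors are $\mathsf u_j\propto(\slashed\pi_j+m_j)\zeta$, with constant $\zeta$ and $\slashed n\zeta=0$. The $W$ polarization vectors are
\begin{equation}\label{pol}
\epsilon_\pm=\hat e_\pm-\frac{\hat e_\pm\cdot\pi_W}{n\cdot\pi_W}\,n,\qquad
\epsilon_0=\frac{\pi_W}{M_W}-\frac{M_W}{n\cdot\pi_W}\,n ,
\end{equation}
where $\hat e_\pm$ are the transverse circular unit vectors.

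The spinor bilinears follow from the tables of Ref.~\cite{LB}. For the helicity transitions $(-\to-)$, $(+\to+)$, $(+\to-)$ and $(-\to+)$, the product $\bar{\mathsf u}_bP_R\mathsf u_t$ equals $m\sqrt u$, $m_b/\sqrt u$, $r/\sqrt u$ (up to a constant phase) and $0$. For $P_L$, one reverses the helicities and conjugates $r$. The product $\bar{\mathsf u}_b\slashed nP_L\mathsf u_t$ equals $2P\sqrt u$ for $(-\to-)$ and vanishes otherwise.

For the longitudinal $W$, Eq.~(\ref{mismatch}) and the Dirac equation give
\begin{equation}\label{long}
M_W\bar{\mathsf u}_b\slashed\epsilon_0P_L\mathsf u_t
=Y+\Big(\frac{|r|^2+D}{2Pxu}-\frac{M_W^2}{xP}\Big)\bar{\mathsf u}_b\slashed nP_L\mathsf u_t,
\qquad Y=\bar{\mathsf u}_b(mP_R-m_bP_L)\mathsf u_t .
\end{equation}
This separation of the Goldstone amplitude $Y$ is familiar from electroweak splitting functions \cite{CHT}. The $H^+$ amplitude is $Y\cot\beta$. The term $|r|^2+D$ vanishes in vacuum, and we show below that it also drops out in the field. The remaining amplitudes are listed in Table~\ref{tab1}.

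\begin{table}[h]
\centering
\caption{Helicity amplitudes, each up to a constant phase.}\label{tab1}
\smallskip
\begin{tabular}{ccccc}
\toprule
$t\to b$ & $Y$ & $W$, helicity $0$ & $W$, helicity $+$ & $W$, helicity $-$\\
\midrule
$-\to-$ & $(um^2-m_b^2)/\sqrt u$ & $Y-2M_W^2\sqrt u/x$ & $\sqrt{2u}\,M_Wr^*/x$ & $\sqrt{2/u}\,M_Wr/x$\\
$+\to+$ & $xmm_b/\sqrt u$ & $Y$ & $0$ & $0$\\
$+\to-$ & $mr/\sqrt u$ & $Y$ & $\sqrt{2u}\,M_Wm$ & $0$\\
$-\to+$ & $m_br^*/\sqrt u$ & $Y$ & $0$ & $\sqrt{2/u}\,M_Wm_b$\\
\bottomrule
\end{tabular}
\end{table}

Every entry is proportional to one of $1$, $r$ and $r^*$. Let $c_0$, $c_+$ and $c_-$ be the respective sums of squared coefficients. With $Z=um^2+m_b^2/u$,
\begin{equation}\label{coef}
\begin{aligned}
&c_0^H=\cot^2\!\beta\,(\Sigma Z-4m^2m_b^2),\qquad c_+^H=\cot^2\!\beta\,\frac{m^2}{u},\qquad c_-^H=\cot^2\!\beta\,\frac{m_b^2}{u},\\
&c_0^W=\frac1u\Big(um^2-m_b^2-\frac{2uM_W^2}{x}\Big)^2+\frac{x^2m^2m_b^2}{u}+2M_W^2Z,\\
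&c_+^W=\frac{m^2}{u}+\frac{2M_W^2}{x^2u},\qquad c_-^W=\frac{m_b^2}{u}+\frac{2uM_W^2}{x^2}.
\end{aligned}
\end{equation}
At $|r|^2=-D$ the helicity sum is $T_X=c_0-D(c_++c_-)$. It is independent of $x$:
\begin{equation}
T_H=\cot^2\!\beta\,[\Sigma(\Sigma-M_{H^+}^2)-4m^2m_b^2],\qquad
T_W=(m^2-m_b^2)^2+M_W^2\Sigma-2M_W^4 .
\end{equation}
For $M<m-m_b$ we recover the standard widths,
\begin{equation}\label{vac}
\Gamma_X^0=\Gamma_*T_XN_X,\qquad
\Gamma_*=\frac{G_F|V_{tb}|^2}{8\sqrt2\,\pi m},\qquad
N_X=\frac{\sqrt{(\Sigma-M^2)^2-4m^2m_b^2}}{m^2},
\end{equation}
where $N_X$ is the length of the $x$ interval on which $D<0$.

\subsection{The two decays under a plane-wave laser field}

Let $A$ be a smooth, transverse, periodic potential with zero mean, depending only on $\varphi=t-z$. We write $a=eA_\perp$ as a function of the proper time $\tau=m\varphi/P$ of the top quark. Its fundamental frequency in this variable is $\Omega=\omega P/m$. If $\xi_0$ is the peak electric field, the quantum parameter is
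\begin{equation}\label{chi}
\chi=\frac{1}{m^2}\max_\tau\Big|\frac{\dd a}{\dd\tau}\Big|=\frac{e\xi_0P}{m^3}.
\end{equation}

A particle of charge $e_je$ has an on-shell kinetic momentum $\pi_j(\tau)$, with constant $n\cdot\pi_j$ and $\pi_{j\perp}=p_{j\perp}-e_ja$. The exact wave functions for spin $0$, $1/2$ and $1$ are given in Refs.~\cite{Volkov,Kurilin}; see Eqs.~(13), (28) and (48) of the latter. Each consists of the scalar Volkov phase times the free spin factor, transformed by the Lorentz transformation that fixes $n$ and takes $p_j$ to $\pi_j(\tau)$. This transformation leaves $\zeta$ unchanged and preserves the form of Eq.~(\ref{pol}). The amplitudes above therefore remain exact when evaluated at the kinetic momenta.

Integration over the three coordinates other than $\varphi$ conserves $n\cdot p$ and $p_\perp$. Because $e_t=e_b+e_X$, it also conserves $\pi_\perp$, so Eq.~(\ref{mismatch}) holds at every $\tau$. This step requires the boson to be dressed. The relative momentum and the remaining phase are
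\begin{equation}
r(\tau)=r_0-\kappa a(\tau),\qquad S(\tau)=\int_0^\tau\frac{|r|^2+D}{2\mu}\,\dd\tau',\qquad
\kappa=1-\tfrac23x,\qquad \mu=mxu .
\end{equation}
The term omitted from Eq.~(\ref{long}) is proportional to the total derivative
\begin{equation}\label{total}
(|r|^2+D)\,\ee^{\ii S}=-2\ii\mu\,\partial_\tau\ee^{\ii S},
\end{equation}
and does not contribute to the rate. With the amplitudes $\mathcal M$ of Table~\ref{tab1}, the rate per unit proper time is
\begin{equation}\label{rate}
\Gamma_X=\sqrt2\,G_F|V_{tb}|^2\int\frac{\dd x\,\dd^2r_0}{64\pi^3m^2xu}\sum_{\rm hel}
\lim_{\mathcal T\to\infty}\frac1{\mathcal T}\Big|\int_0^{\mathcal T}\dd\tau\,\mathcal M\,\ee^{\ii S}\Big|^2 .
\end{equation}
Conversion to laboratory time multiplies both widths by the same factor and leaves $\BR$ unchanged.

Let $\langle\cdot\rangle$ denote the average over a period. For $h=1,r,r^*$, expand
\begin{equation}
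h\,\ee^{\ii S}=\sum_sh_s\,\ee^{\ii(E-s\Omega)\tau},\qquad
E=\frac{|r_0|^2+\kappa^2\langle|a|^2\rangle+D}{2\mu},
\end{equation}
where $s$ is the number of absorbed photons. Equation~(\ref{rate}) becomes
\begin{equation}\label{width}
\Gamma_X=\Gamma_*\int_0^1\dd x\,\big(c_0^XG_0+c_+^XG_++c_-^XG_-\big),\qquad
G[h]=\int\frac{\dd^2r_0}{2\pi\mu}\sum_s|h_s|^2\,\delta(E-s\Omega),
\end{equation}
with $G_0=G[1]$, $G_+=G[r]$ and $G_-=G[r^*]$. These three functions are nonnegative, and they depend on the boson only through $D$.

For circular polarization, $a=(e\xi_0/\omega)\ee^{\ii\Omega\tau}$. Put $\alpha=\kappa e\xi_0/\omega$. The generating function of the Bessel functions gives
\begin{equation}\label{bessel}
G_0=\sum_{\rho_s^2>0}J_s^2(z_s),\qquad
G_\pm=\sum_{\rho_s^2>0}\big[\rho_sJ_s(z_s)-\alpha J_{s\pm1}(z_s)\big]^2,
\end{equation}
where $\rho_s^2=2\mu s\Omega-\alpha^2-D$ and $z_s=\alpha\rho_s/(\mu\Omega)$. The opposite handedness interchanges $G_+$ and $G_-$.

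\subsection{Summation over the exchanged photons}

Define $F_\pm=G_\pm+DG_0$, so that
\begin{equation}\label{width2}
\Gamma_X=\Gamma_*\int_0^1\dd x\,\big(T_XG_0+c_+^XF_++c_-^XF_-\big).
\end{equation}
With $\tau_\pm=\tau\pm\theta/2$, the definition of $G[h]$ is equivalent to
\begin{equation}\label{twotime}
G[h]=\lim_{\gamma\to0^+}\int\frac{\dd^2r_0}{4\pi^2\mu}\int_{-\infty}^\infty\dd\theta\,\ee^{-\gamma|\theta|}
\big\langle h(\tau_+)h^*(\tau_-)\,\ee^{\ii S(\tau_+)-\ii S(\tau_-)}\big\rangle .
\end{equation}
Let $\bar a$ be the mean of $a$ between $\tau_-$ and $\tau_+$, and set
\begin{equation}
\begin{gathered}
d_\pm=a(\tau_\pm)-\bar a,\qquad B^2=\tfrac12\big(|d_+|^2+|d_-|^2\big),\qquad w_+=w_-^*=d_+d_-^*-B^2,\\
U=\int_{\tau_-}^{\tau_+}|a-\bar a|^2\,\dd\tau',\qquad \Phi=\frac{\theta D+\kappa^2U}{2\mu}.
\end{gathered}
\end{equation}
The variance $U/\theta$ is Kibble's shift of the squared mass for unit charge \cite{Kibble}.

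In terms of $k=r_0-\kappa\bar a$, the phase in Eq.~(\ref{twotime}) is $\theta|k|^2/2\mu+\Phi$. By Eq.~(\ref{total}), $F_+$ is obtained by using the prefactor
\[
r(\tau_+)r^*(\tau_-)-\tfrac12|r(\tau_+)|^2-\tfrac12|r(\tau_-)|^2=\kappa^2w_++(\text{terms odd in }k),
\]
and $F_-$ by using its conjugate. As in Ref.~\cite{Dinu}, the $k$ integral is Gaussian and equals $2\pi\ii\mu/(\theta+\ii0)$. Combining $\theta$ with $-\theta$, we obtain
\begin{equation}\label{resummed}
\boxed{\;G_0=\frac12-\frac1\pi\,\mathrm{Im}\!\int_0^\infty\frac{\dd\theta}{\theta}\,\ee^{-\gamma\theta}\langle\ee^{\ii\Phi}\rangle,\qquad
F_\pm=-\frac{\kappa^2}{\pi}\,\mathrm{Im}\!\int_0^\infty\frac{\dd\theta}{\theta}\,\ee^{-\gamma\theta}\langle w_\pm\ee^{\ii\Phi}\rangle\;}
\end{equation}
in the limit $\gamma\to0^+$. These expressions include all photon numbers and involve only differences of the potential. For $a=0$ they give $G_0=\Theta(-D)$ and $F_\pm=0$, which reproduces Eq.~(\ref{vac}).

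At finite $\gamma$, Eq.~(\ref{resummed}) gives Lorentzian averages of $G_0$ and $F_\pm$ over the energy $D/2\mu$. Since $a$ is bounded, the field-dependent parts of the kernels are square integrable in $\theta$. Since $a$ is smooth, the photon sums converge locally uniformly and are continuous away from the thresholds. The limit $\gamma\to0^+$ may therefore be taken under an $x$ integral over any closed interval $J\subset(0,1)$.

For circular polarization, with $\psi=\Omega\theta/2$ and $\sinc\psi=\sin\psi/\psi$, no period average is needed:
\begin{equation}
\kappa^2U=\alpha^2\theta\,(1-\sinc^2\psi),\qquad
\kappa^2w_\pm=2\alpha^2\sin\psi\,\big[-\sin\psi\pm\ii(\cos\psi-\sinc\psi)\big].
\end{equation}
As a check, at order $\alpha^2$ and for $0<D<2\mu\Omega$, both Eq.~(\ref{bessel}) and Eq.~(\ref{resummed}) give $F_-=\alpha^2D/(2\mu\Omega)$ and $F_+=\alpha^2-F_-$.

\subsection{Uniform bound on the laser-induced change}

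We now assume $3m_b\leq M<m-m_b$, and set $m=1$ until the final formulas. Primes denote $\theta$ derivatives at fixed $\tau$. All estimates hold for every $\tau$, and hence for the period average.

\paragraph{Estimates for the field.}
Equation~(\ref{chi}) implies $|d_\pm|\leq\chi\theta/2$. Differentiation gives $U'=B^2$ and $\bar a'=(d_++d_-)/2\theta$, so that $|d_\pm'|\leq\chi$. It follows that
\begin{equation}\label{est}
B\leq\frac{\chi\theta}{2},\qquad U\leq\frac{\chi^2\theta^3}{12},\qquad |w_\pm|\leq2B^2,\qquad
|(B^2)'|\leq2\chi B,\qquad |w_\pm'|\leq4\chi B .
\end{equation}
These are the only properties of the wave that enter the bound.

\paragraph{The integral over $x$.}
We need an inequality of van der Corput type \cite{Stein}. The identity $\kappa^2/(xu)=1/x+1/(9u)-4/9$ shows that, in the variable $\eta=\ln(u/x)$,
\[
\Phi=\lambda\cosh(\eta-\eta_0)+\text{const},\qquad
\lambda=\sqrt{(\theta M^2+U)(\theta m_b^2+U/9)}\geq\theta Mm_b .
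\]
The substitution $\nu=2\sinh[(\eta-\eta_0)/2]$ turns the phase into $\lambda\nu^2/2+\text{const}$, and the measure $\dd x/(xu)$ into $\dd\nu/\sqrt{1+\nu^2/4}$.

For $\nu_0\geq0$, rotating the contour by $\pi/4$ about $\nu_0$ gives $|\int_{\nu_0}^\infty\ee^{\ii\lambda\nu^2/2}\dd\nu|\leq\sqrt{\pi/2\lambda}$. The integral over any interval is a combination of at most four such tails, so its modulus is at most $\sqrt{8\pi/\lambda}$.

Now let $f\geq0$ be unimodal, meaning that each set $\{f>c\}$ is an interval. Then $f$ is a superposition of indicator functions of intervals, with total weight $\sup f$. The same holds for $(1+\nu^2/4)^{-1/2}$, with total weight one. Hence, for any $U\geq0$ and any interval $J$,
\begin{equation}\label{vdc}
\frac1\pi\Big|\int_J\frac{\dd x}{xu}\,f\,\ee^{\ii\Phi}\Big|\leq\frac{R\,\sup f}{\sqrt\theta},\qquad
R=\sqrt{\frac{8}{\pi Mm_b}} .
\end{equation}

\paragraph{The term $G_0$.}
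Let $\Phi_0$ be the phase at $U=0$, and consider $\pi^{-1}|\int_J\dd x\,(\ee^{\ii\Phi}-\ee^{\ii\Phi_0})|$. Applying Eq.~(\ref{vdc}) to each term, with $f=xu\leq1/4$, bounds it by $R/(2\sqrt\theta)$. Alternatively, write the difference as the integral of its $U$ derivative and use $f=\kappa^2/2\leq1/2$. This gives $RU/(2\sqrt\theta)$. The field-induced change $\delta G_0$ therefore obeys
\begin{equation}\label{sbound}
\Big|\int_J\dd x\,\delta G_0\Big|
\leq R\int_0^\infty\frac{\dd\theta}{\theta^{3/2}}\,\ee^{-\gamma\theta}\min\Big(\frac12,\frac{\chi^2\theta^3}{24}\Big)
\leq R\,\min\Big(0.8\,\chi^{1/3},\ \frac{\chi^2}{18\,\gamma^{5/2}}\Big).
\end{equation}
For the first entry we dropped the exponential and split the integral at $\theta^3=12/\chi^2$, which gives the constant $\frac65\,12^{-1/6}<0.8$. For the second we kept the cubic term and used $\Gamma(5/2)/24<1/18$.

\paragraph{The terms $F_\pm$.}
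Since $w_\pm$ can grow like $\theta^2$, we first integrate by parts. We use the identity
\begin{equation}\label{ident}
\kappa^2(M^2+B^2)=x\,\ell(x)+2xu\,\Phi',\qquad \ell(x)=u-m_b^2+\frac{4x-3}{9}M^2 .
\end{equation}
The function $\ell$ is affine, with $\ell(0)=1-m_b^2-M^2/3$ and $\ell(1)=M^2/9-m_b^2$. Our assumption on $M$ ensures $0\leq\ell\leq1$.

Put $q=w_\pm/(M^2+B^2)$ and $Q=\ee^{-\gamma\theta}q/\theta$. The function $Q$ vanishes at $\theta=0$ and at infinity, so Eq.~(\ref{ident}) gives
\begin{equation}\label{parts}
F_\pm=-\frac x\pi\,\mathrm{Im}\int_0^\infty\dd\theta\,\big\langle(\ell Q+2\ii uQ')\,\ee^{\ii\Phi}\big\rangle .
\end{equation}
Let $\sigma=\chi/M$ and $v=\sigma\theta/2$, so that $B/M\leq v$. Equation~(\ref{est}) yields
\[
|q|\leq2\min(1,v^2),\qquad
|q'|\leq\frac{4\chi B\,(M^2+2B^2)}{(M^2+B^2)^2}\leq4\sigma\min(1,v).
\]
Together with $2\min(1,v^2)/\theta\leq\sigma\min(1,v)$, this gives
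\begin{equation}
|Q|\leq\frac{2\,\ee^{-\gamma\theta}}{\theta}\min(1,v^2),\qquad
|Q'|\leq\frac{(5+\gamma\theta)\,\ee^{-\gamma\theta}}{\theta}\,\sigma\min(1,v).
\end{equation}

When Eq.~(\ref{parts}) is multiplied by $c_\pm$ and integrated over $x$, the weights in Eq.~(\ref{vdc}) are $x^2uc_\pm\ell$ and $2x^2u^2c_\pm$. By Eq.~(\ref{coef}), $x^2uc_\pm$ is a nonnegative combination of $1$, $x^2$ and $u^2$. Summed over both signs, the coefficients add up to
\begin{equation}
C_H=\Sigma\cot^2\beta,\qquad C_W=\Sigma+4M_W^2 .
\end{equation}
Each of these monomials, multiplied by $\ell$ or $u$, is at most one and is log-concave, hence unimodal. Therefore
\begin{equation}\label{pbound}
\begin{split}
\Big|\int_J\dd x\sum_\pm c_\pm F_\pm\Big|
&\leq RC_X\int_0^\infty\frac{\dd\theta}{\theta^{3/2}}\,\ee^{-\gamma\theta}\big[2\min(1,v^2)+2\sigma(5+\gamma\theta)\min(1,v)\big]\\
&\leq RC_X\min\Big(4\sigma^{1/2}+29\sigma^{3/2},\ \ \frac{\sigma^2}{2\gamma^{3/2}}+\frac{10\sigma^2}{\gamma^{1/2}}\Big).
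\end{split}
\end{equation}
For the first entry, the integral is largest at $\gamma=0$, where it equals $(16/3+40\sigma)\sqrt{\sigma/2}$. For the second, replacing the minima by $v^2$ and $v$ gives $\sqrt\pi\,\sigma^2(\gamma^{-3/2}/4+11\gamma^{-1/2}/2)$.

\paragraph{Result.}
The bounds (\ref{sbound}) and (\ref{pbound}) do not depend on $J$. We insert them in Eq.~(\ref{width2}), let $\gamma\to0^+$, and then let $J$ increase to $(0,1)$. The last step is justified because the integrand of Eq.~(\ref{width}) is nonnegative. Restoring $m$, so that $R=m\sqrt{8/(\pi Mm_b)}$ and $\sigma=\chi m/M$, we arrive at
\begin{equation}\label{bound}
\boxed{\;\Big|\frac{\Gamma_X}{\Gamma_X^0}-1\Big|\leq\varepsilon_X\equiv
\frac{R}{N_X}\Big[0.8\,\chi^{1/3}+\frac{m^2C_X}{T_X}\big(4\sigma^{1/2}+29\sigma^{3/2}\big)\Big]\;}
\end{equation}
for every smooth periodic plane wave. No condition is placed on the frequency or on the intensity parameter $e\xi_0/(m\omega)$. When $\varepsilon_H,\varepsilon_W<1$, it follows that
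\begin{equation}\label{brbound}
\frac{1-\varepsilon_H}{1+\varepsilon_W}\leq\frac{\BR}{\BR^0}\leq\frac{1+\varepsilon_H}{1-\varepsilon_W}.
\end{equation}

Equation~(\ref{bound}) treats the top quark as a narrow state, as Ref.~\cite{Jakha} does. Its finite lifetime can be modelled by keeping $\gamma=\Gamma_t/2$ in Eq.~(\ref{resummed}). With this prescription and $\hat\gamma=\gamma/m$, the second entries in Eqs.~(\ref{sbound}) and (\ref{pbound}) bound the field-induced change by
\begin{equation}\label{boundg}
\frac{|\delta\Gamma_X|}{\Gamma_X^0}\leq\frac{R}{N_X}\Big[\frac{\chi^2}{18\,\hat\gamma^{5/2}}
+\frac{m^2C_X}{T_X}\,\sigma^2\Big(\frac{1}{2\hat\gamma^{3/2}}+\frac{10}{\hat\gamma^{1/2}}\Big)\Big].
\end{equation}

\subsection{Upper limits at arbitrary field strength}

At large $\chi$, we compare the two channels directly. Equation~(\ref{coef}) gives $c_0^H\leq\Sigma Z\cot^2\beta$, $c_0^W\geq2M_W^2Z$ and $c_\pm^H\leq c_\pm^W\cot^2\beta$. Since $\Sigma>2M_W^2$,
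\begin{equation}\label{compare}
c_j^H\leq\frac{\Sigma\cot^2\beta}{2M_W^2}\,c_j^W,\qquad j=0,+,- .
\end{equation}
If $M_{H^+}=M_W$, both channels have the same functions $G_j\geq0$. The inequality (\ref{compare}) then passes to the widths, and it holds separately for each photon number.

For $M_{H^+}>M_W$ we consider a constant crossed field, $a=\chi m^2\tau$. This is the limit $\omega\to0$ of the circularly polarized wave at fixed $\chi$ \cite{Ritus}. Here $U=\chi^2m^4\theta^3/12$ and $w_\pm=-\chi^2m^4\theta^2/2$, so the integrals (\ref{resummed}) are Airy functions:
\begin{equation}\label{airy}
G_0=\Ai_1(y)\equiv\int_y^\infty\Ai(t)\,\dd t,\qquad
G_\pm=\Lambda^2g(y),\qquad g(y)=-y\Ai_1(y)-2\Ai'(y),
\end{equation}
with $\Lambda=m(\chi\kappa xu)^{1/3}$ and $y=D/\Lambda^2$. Primes now denote $y$ derivatives. For a parent of unit charge and a neutral final fermion, $\kappa$ becomes $u$. Equations~(\ref{width2}) and (\ref{airy}) then reproduce the rate in Eq.~(60) of Ref.~\cite{Kurilin}, which provides an independent check.

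At fixed $x$, raising $M$ raises $y$ and leaves $\Lambda$ unchanged. It therefore suffices to show that
\begin{equation}\label{quasi}
\Ai_1(\tilde y)\leq1.62\,\Ai_1(y),\qquad g(\tilde y)\leq1.62\,g(y)\qquad\text{whenever }\tilde y\geq y .
\end{equation}
We use the following tabulated facts \cite{DLMF}. The first two zeros of $\Ai$ are $y_1=-2.33811$ and $y_2=-4.08795$, where $|\Ai'|=0.70121$ and $0.80311$. Also $\Ai(0)>0.355$, $\max\Ai<0.536$ and $\Ai_1(0)=1/3$.

Scorer's integral $I(y)=\int_0^\infty\ee^{yt-t^3/3}\dd t$ satisfies $I''-yI=1$. Consequently
\begin{equation}\label{scorer}
1-\Ai_1=\Ai\,I'-\Ai'\,I ,
\end{equation}
since both sides have derivative $\Ai$ and vanish at $-\infty$. For $y<0$, the integral gives $1-2/|y|^3\leq|y|I\leq1$ and $0<I'\leq1/y^2$. Moreover, $\mathcal E=\Ai^2+\Ai'^2/|y|$ decreases with $|y|$, because $\mathcal E'=\Ai'^2/y^2$.

\paragraph{The function $\Ai_1$.}
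Its extrema lie at the zeros of $\Ai$, where Eq.~(\ref{scorer}) gives $|\Ai_1-1|\leq\sqrt{\mathcal E/|y|}$. This is below $0.3$ at $y_1$ and below $0.197$ at all further zeros. Thus $\Ai_1\leq1.3$ everywhere. The point $y_1$ is a maximum, so $\Ai_1\geq0.803$ for $y\leq y_1$. For $y\geq y_1$ the function is positive and decreasing. Since $1.3/0.803<1.62$, the first inequality in (\ref{quasi}) follows.

\paragraph{The function $g$.}
We have $-g'=\Ai_1+y\Ai$. This is positive for $y\geq0$ and on $[y_2,y_1]$, where $y\Ai\geq0$. On $[y_1,0]$ the function $\Ai$ is concave, and the trapezoidal lower bound on its integral gives
\[
\Ai_1+y\Ai\geq\tfrac13-\tfrac12|y|\,[\Ai(y)-\Ai(0)]>\tfrac13-0.212>0 .
\]
Hence $g$ decreases to zero on $[y_2,\infty)$. For $y\leq y_2$, Eq.~(\ref{scorer}) gives $g-|y|=-(2-|y|I)\Ai'-|y|I'\Ai$. By the Cauchy--Schwarz inequality,
\[
\Big|\frac{g}{|y|}-1\Big|\leq\sqrt{\mathcal E}\,\Big[\frac{(1+2/|y|^3)^2}{|y|}+\frac1{y^4}\Big]^{1/2}<0.21 ,
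\]
where the middle expression is largest at $y_2$. So for $y\leq y_2$ and $\tilde y\geq y$, we have $g(\tilde y)\leq1.21|y|$ and $g(y)\geq0.79|y|$. Since $1.21/0.79<1.62$, this completes the proof of (\ref{quasi}).

\paragraph{Result.}
Combining Eqs.~(\ref{width}), (\ref{compare}) and (\ref{quasi}), we obtain at every field strength
\begin{equation}\label{ceiling}
\boxed{\;\frac{\Gamma_H}{\Gamma_W}\leq K\,\frac{m_t^2+m_b^2}{2M_W^2}\cot^2\beta,\qquad
K=\begin{cases}1,& M_{H^+}=M_W,\ \text{any smooth periodic wave},\\ 1.62,& M_{H^+}\geq M_W,\ \text{constant crossed field}.\end{cases}}
\end{equation}
The second case includes $M_{H^+}>m_t-m_b$, where the decay is induced entirely by the field.

Equation~(\ref{airy}) also determines the behavior as $\chi\to\infty$. The bounds on $g$ give $G_\pm\leq\text{const}\,[\Lambda^2+\max(0,-D)]$, with $-D\leq um^2$. The function $G_0$ is bounded, and near $u=0$, where $D\to m_b^2$, it is at most $\text{const}/y$. For $\chi\geq1$ the $H^+$ integrand is thus at most $\text{const}\,\chi^{2/3}u^{-1/3}$, and $\Gamma_H=O(\chi^{2/3})$.

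For the $W^+$, consider the interval $1/\chi\leq x\leq2/\chi$. There $\Lambda$ and $y$ stay between positive constants, while $c_+^W\geq2M_W^2/x^2$. Hence $\Gamma_W\geq\text{const}\,\chi$, and in the crossed field
\begin{equation}\label{large}
\BR=O(\chi^{-1/3})\qquad(\chi\to\infty).
\end{equation}

\section{Results and discussion}\label{sec3}

We take $m_t=172.95$ GeV, $m_b=4.18$ GeV, $M_W=80.37$ GeV and, unless stated otherwise, $\tan\beta=3$. Our numbers are direct evaluations of the closed formulas above.

The field $\xi_0=3.8\times10^{14}$ V/cm corresponds to $e\xi_0=7.5\times10^{-9}$ GeV$^2$. At $\omega=0.117$ eV the amplitude is $|a|=64$ GeV. This is comparable to the masses, so low-order perturbation theory in the potential is not justified in advance. The quantum parameter, however, is $\chi<2.6\times10^{-13}$, whether the momentum or the quasi-momentum of the top quark is taken at rest. Equation~(\ref{bound}) gives $\varepsilon_W<1.1\times10^{-3}$ and the entries of Table~\ref{tab2}.

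\begin{table}[h]
\centering
\caption{Branching ratio of $t\to bH^+$ for $\chi\leq2.6\times10^{-13}$ and $\tan\beta=3$. The fifth and sixth columns are upper bounds.}\label{tab2}
\smallskip
\begin{tabular}{ccccccc}
\toprule
$M_{H^+}$ [GeV] & $\BR^0$ & $R/N_H$ & $m^2C_H/T_H$ & $\varepsilon_H$ & $|\BR/\BR^0-1|$ & $\BR$ in Ref.~\cite{Jakha}\\
\midrule
80 & 0.0723 & 19.2 & 1.28 & $1.1\times10^{-3}$ & $0.22\%$ & 0.985\\
100 & 0.0529 & 20.3 & 1.51 & $1.2\times10^{-3}$ & $0.23\%$ & 0.982\\
120 & 0.0327 & 23.8 & 1.93 & $1.4\times10^{-3}$ & $0.25\%$ & 0.979\\
150 & 0.00753 & 45.2 & 4.06 & $2.8\times10^{-3}$ & $0.39\%$ & 0.975\\
\bottomrule
\end{tabular}
\end{table}

The functions $M$, $N_H$ and $T_H$ are log-concave in $M$, so $\varepsilon_H$ is convex and takes its maximum at an end of the mass range. The relative change of the branching ratio is therefore below $0.4\%$ throughout $80$--$150$ GeV. This holds for any $\tan\beta$, which cancels in $\varepsilon_H$. If the top lifetime is included with $\Gamma_t=1.4$ GeV, Eq.~(\ref{boundg}) limits the change of either width to $2\times10^{-19}$ of its vacuum value.

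Much stronger fields do little more. A top quark of energy up to 7 TeV, in a wave at the Schwinger field of $1.3\times10^{16}$ V/cm, has $\chi<7\times10^{-10}$. Equation~(\ref{brbound}) then limits the relative change of $\BR$ to $8\%$, and Eq.~(\ref{boundg}) limits that of each width to $2\times10^{-12}$. Even at $\chi=10^{-7}$ we have $\varepsilon_H<0.42$ and $\varepsilon_W<0.14$. For a top quark at rest, no frequency or waveform can therefore double the branching ratio below $1.5\times10^{20}$ V/cm.

At unrestricted field strength, Eq.~(\ref{ceiling}) gives in its two cases
\begin{equation}
\BR\leq\frac{2.32}{2.32+\tan^2\beta}\qquad\text{and}\qquad \BR\leq\frac{3.76}{3.76+\tan^2\beta}.
\end{equation}
For $\tan\beta=3$ these limits are $0.205$ and $0.295$. Both remain below $1/2$ for all $\tan\beta\geq2$, which is the whole range admitted in Ref.~\cite{Jakha}. The reason is that the type-I charged Higgs couples to quarks as $\cot\beta$ times the Goldstone boson. A field that promotes $H^+$ emission thus promotes $W^+$ emission too.

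Two features of the calculation in Ref.~\cite{Jakha} distinguish it from ours. First, an undressed $H^+$ breaks gauge invariance. Consider a constant transverse potential, which carries no field. With only the quarks dressed, the conservation law reads $\pi_b+k_H=\pi_t+eA$. For a top quark at rest and $|a|=64$ GeV, this lowers the invariant mass of the final state from 173 GeV to 161 GeV.

Second, the relevant photon numbers lie far beyond $2000$. With all particles dressed and $M_{H^+}=150$ GeV, the effective masses are $m_t^*=178.1$ GeV, $m_b^*=21.8$ GeV and $M_{H^+}^*=163.1$ GeV. The first open channel has
\begin{equation}
s\simeq\frac{(M_{H^+}^*+m_b^*)^2-m_t^{*2}}{2m\Omega}\simeq6\times10^{10}.
\end{equation}
Ref.~\cite{Jakha} expected such mass shifts to suppress the dressed decay strongly. They do close the low harmonics, but Eq.~(\ref{bound}) shows that the higher ones restore the vacuum width. We have not repeated the numerical work of that paper and do not apportion the discrepancy between the two approximations.

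We end with the range of validity. The results are at tree level in the decay vertex and exact in a plane-wave background, so focusing and radiative corrections are not included. Equation~(\ref{bound}) is independent of the period and covers pulse trains with arbitrarily long gaps. The three-body decay in an isolated pulse studied in Ref.~\cite{King} is not treated here. We do not claim that our constants, or the exponent $1/3$ in Eq.~(\ref{bound}), are optimal. Finally, for $M_{H^+}>M_W$ the limit (\ref{ceiling}) is proved only for the crossed field. It extends to any pulse within the locally constant field approximation \cite{Review}, which averages crossed-field rates with positive weights, but we have not proved it at arbitrary frequency.

\section{Conclusion}\label{sec4}

We have obtained the widths of $t\to bH^+$ and $t\to bW^+$ in a periodic plane wave, with all charged particles dressed and all photon numbers summed. The reported branching ratio of $0.97$ does not survive this treatment. At the proposed field strength, the branching ratio remains within $0.4\%$ of its vacuum value for every frequency, polarization and waveform. At arbitrary strength and $\tan\beta\geq2$, the $W^+$ channel stays dominant in any such wave when the boson masses are equal, and in a constant crossed field whenever the charged Higgs is the heavier boson. Searches for a light charged Higgs boson in top decays can therefore use the vacuum branching ratios at any attainable laser intensity.

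\begin{thebibliography}{99}
\bibitem{LHC} ATLAS Collaboration, Phys. Lett. B \textbf{716}, 1 (2012); CMS Collaboration, Phys. Lett. B \textbf{716}, 30 (2012).
\bibitem{Branco} G. C. Branco \emph{et al.}, Theory and phenomenology of two-Higgs-doublet models, Phys. Rep. \textbf{516}, 1 (2012).
\bibitem{Mouslih} S. Mouslih \emph{et al.}, Laser-assisted charged Higgs boson decay in Two Higgs Doublet Model -- type II, arXiv:2205.07889.
\bibitem{Jakha} M. Jakha, S. Mouslih, M. Ouhammou, R. Chahri, S. El Asri, S. Taj and B. Manaut, Laser-assisted production of the light charged Higgs boson from top quark decay in the type-I two Higgs doublet model, arXiv:2604.01243.
\bibitem{Ritus} A. I. Nikishov and V. I. Ritus, Sov. Phys. JETP \textbf{19}, 529 and 1191 (1964); V. I. Ritus, J. Sov. Laser Res. \textbf{6}, 497 (1985).
\bibitem{Akhmedov} E. Kh. Akhmedov, Beta decay and other processes in strong electromagnetic fields, arXiv:1011.3776.
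\bibitem{NF} N. B. Narozhny and A. M. Fedotov, Phys. Rev. Lett. \textbf{100}, 219101 (2008).
\bibitem{Dicus} D. A. Dicus, A. Farzinnia, W. W. Repko and T. M. Tinsley, Muon decay in a laser field, arXiv:0809.2367.
\bibitem{King} B. King and D. Liu, Vacuum muon decay and interaction with laser pulses, arXiv:2507.16891.
\bibitem{Kurilin} A. V. Kurilin, Particle physics in intense electromagnetic fields, Nuovo Cim. A \textbf{112}, 977 (1999), arXiv:hep-ph/0210194.
\bibitem{LB} G. P. Lepage and S. J. Brodsky, Phys. Rev. D \textbf{22}, 2157 (1980).
\bibitem{Dinu} V. Dinu, Exact final state integrals for strong field QED, arXiv:1302.1513.
\bibitem{CHT} J. Chen, T. Han and B. Tweedie, Electroweak splitting functions and high energy showering, arXiv:1611.00788.
\bibitem{Volkov} D. M. Volkov, Z. Phys. \textbf{94}, 250 (1935).
\bibitem{Kibble} T. W. B. Kibble, A. Salam and J. Strathdee, Nucl. Phys. B \textbf{96}, 255 (1975).
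\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Ch.~VIII.
\bibitem{DLMF} F. W. J. Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Ch.~9.
\bibitem{Review} A. Fedotov \emph{et al.}, Advances in QED with intense background fields, Phys. Rep. \textbf{1010}, 1 (2023).
\end{thebibliography}
\end{document}
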